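# A short proof that one Matveev–Piergallini move generates all sixteen

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muramatsu, Suzuki and Taguchi proved that the 16 Matveev–Piergallini moves on branched spines follow from one of them together with the pure sliding moves. Their proof rests on 40 relations between diagrams. We prove the theorem without diagrams, using one identity on five ordered vertices and one list of eight pairs of digits. The same identity gives the recent extension to all 20 ordered 2–3 moves.

## 1. Introduction

Benedetti and Petronio [BP] encode branched standard spines of oriented 3-manifolds by *normal o-graphs*. Their calculus contains 16 branched Matveev–Piergallini moves, called *MP moves*. There are also four branched lune moves, called *pure sliding moves*. Muramatsu, Suzuki and Taguchi single out one *primary* MP move and prove that it suffices [MST, Theorem 2.3]. We prove their theorem in the following form.

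**Theorem 1.** *Fix any one of the 16 MP moves, for example the primary one. On any normal o-graph, closed or not, every MP move is a composite of one application of the fixed move or its inverse, together with pure sliding moves and their inverses.*

**Previous proofs.** The proof in [MST] expresses MP moves as pure sliding moves followed by inverses of other MP moves. It establishes 40 such relations through ten families of diagram computations. In each case one must identify the moves and check the condition that permits the pure sliding move. The relations are then assembled into two graphs, which are seen to be connected. Appendix A of [MST] reduces the checking by symmetry.

Garoufalidis, Kashaev and Suzuki [GKS, Theorem 1] extend the result to all 20 ordered 2–3 moves, allowing all six ordered 0–2 moves. They quote the relations of [MST] and add six further families. The consequence for closed combed manifolds is equivalent to an earlier theorem of Ishii [I, Theorem 2.3], whose proof uses non-singular flows.

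**What is new.** The contribution is the proof. We label a 2–3 move by its new edge, which is a pair in $\{0,1,2,3,4\}$, and by whether it raises or lowers the signed number of tetrahedra. With these labels a single rule replaces all the diagram relations:

> Moves with disjoint pairs and opposite signs are inverse to each other, up to one 0–2 move.

The computation proving this rule does not depend on the order of the vertices, so it is done only once.

The strategy of trading one MP move for the inverse of another is that of [MST]. The use of 2–3 moves to produce an unbranched lune move is classical [M, §1.2], and so is the description of branched moves by orderings of five vertices (see [B, §2.1]).

Section 2 recalls the definitions and sets up the labels. Section 3 proves Theorem 1, using nothing beyond those definitions. Sections 4 and 5 give consequences.

## 2. The moves

We use the standard dual language [B, §§1–2; GKS, §§2–3]. A normal o-graph is the same thing as an *ordered ideal triangulation* $T$ of an oriented 3-manifold. This means that the vertices of each tetrahedron are totally ordered and the face gluings preserve the orders. Tetrahedra and triangles of $T$ correspond to crossings and edges of the o-graph. Edges of $T$ correspond to regions of the spine.

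A tetrahedron has sign $+1$ if its vertex order agrees with the orientation of the manifold, and sign $-1$ otherwise. Let $w(T)$ be the sum of the signs.

Below, letters denote the vertices of a local model, before any identifications on its boundary. A word such as $abcd$ denotes the simplex with those vertices and says nothing about their order.

**The 2–3 move** replaces two distinct tetrahedra sharing a triangle $cdk$ by three tetrahedra around a new edge $ab$:
$$
\{acdk,\ bcdk\}\longrightarrow\{abcd,\ abck,\ abdk\}.
$$
The six outer triangles keep their orders and their gluings.

**The 0–2 move** cuts $T$ open along two triangles $acd$ and $bcd$ sharing the edge $cd$, and inserts a *pillow*. The pillow consists of two copies of an ordered tetrahedron $abcd$, glued to each other along $abc$ and $abd$. The order on $abcd$ extends the orders on the two triangles. The new edge is again $ab$. The two copies have opposite signs, so **a 0–2 move preserves $w$**.

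As usual, the two triangles may be parallel copies of one triangle of $T$. On the o-graph, the move is made on two disjoint arcs, which may lie on the same edge (cf. [MST, §3.5]).

**Sliding and bumping.** A move of either kind is *bumping* if $a,b$ are the two smallest or the two largest vertices of its local model. Otherwise it is *sliding* [B, §2.1]. The MP moves are the sliding 2–3 moves, and the pure sliding moves are the sliding 0–2 moves.

To compare with the notation of [MST, §2.5], consider a triangle with vertices $x<y<z$. Their third sheet is dual to $xz$, and their first two sheets are dual to $xy$ and $yz$, in some order. Their conditions (PS-I)–(PS-IV) allow the common edge $cd$ to be any pair of sheets except (first, first) and (second, second). These two exceptions say exactly that $a,b$ both precede, or both follow, $c$ and $d$.

**Labels.** In a 2–3 move, the orders on the five tetrahedra agree on common faces. Any three vertices lie in one of these tetrahedra, so the orders come from one total order on the five vertices. Number the vertices $0,1,2,3,4$ accordingly. The type of the move is determined by the pair $A=\{a,b\}$ and the orientation of the bipyramid.

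The move changes $w$ by a sum of five terms $\pm1$. This change is nonzero, and reversing the orientation negates it. Its sign $\varepsilon$ therefore records the orientation, and we denote the type by $A^\varepsilon$.

There are thus 20 types. **The 16 MP moves are the types $A^\pm$ with $A\ne 01,34$.** The primary move is one of $13^\pm$, although we will not need this.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $A$ and $B$ be disjoint pairs in $\{0,1,2,3,4\}$. Every move $T\to T'$ of type $A^\varepsilon$ can be followed by a move $T'\to T''$ of type $B^{-\varepsilon}$ so that $T''$ is obtained from $T$ by one 0–2 move. If neither $A$ nor $B$ is $01$ or $34$, this 0–2 move is a pure sliding move.*

*Proof.* Write $A=\{a,b\}$ and $B=\{c,d\}$, and let $k$ be the fifth vertex. In $T'$, the tetrahedra $abck$ and $abdk$ share the triangle $abk$. Apply the 2–3 move to them, using the same order on the five vertices. Its new edge is $cd$, and the two moves are
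$$
\{acdk,\ bcdk\}\longrightarrow
\{abcd,\ \underline{abck,\ abdk}\}\longrightarrow
\{abcd,\ \underline{(abcd)',\ acdk,\ bcdk}\}.
\tag{1}
$$

The tetrahedron $abcd$ was glued to the underlined pair along $abc$ and $abd$. It is now glued along these faces to its copy $(abcd)'$, so the two form a pillow. The tetrahedra $acdk$ and $bcdk$ have reappeared, glued along $cdk$. They carry the outer faces $ack,adk,bck,bdk$ as they did in $T$, and so they have their original orientations. Their remaining faces $acd$ and $bcd$ are covered by the pillow.

Thus $T''$ is $T$ with a pillow inserted along $acd$ and $bcd$. In particular $w(T'')=w(T)$, so the second move has sign $-\varepsilon$. Everything takes place inside the original bipyramid, so the way its outer faces are glued is irrelevant.

If the 0–2 move is bumping, then one of the pairs $A,B$ lies entirely below the other. Either the lower pair is $01$, or it contains a number at least $2$ and the upper pair is $34$. ∎

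*Proof of Theorem 1.* Say that a type $X$ *reduces to* a type $Y$ if every move of type $X$ is a composite of one move of type $Y$ or its inverse, together with pure sliding moves and their inverses. Such composites can be reversed and substituted into one another, so reduction is transitive. Write $X\sim Y$ if each type reduces to the other.

Let $A,B$ be disjoint pairs other than $01$ and $34$. By Lemma 2, every move of type $A^\varepsilon$ is a pure sliding move followed by the inverse of a move of type $B^{-\varepsilon}$. The hypothesis is symmetric in $A$ and $B$, so $A^\varepsilon\sim B^{-\varepsilon}$. Hence
$$
\begin{aligned}
&13^+\sim02^-\sim14^+\sim23^-\sim04^+\sim12^-\sim03^+\sim24^-,\\
&13^-\sim02^+\sim14^-\sim23^+\sim04^-\sim12^+\sim03^-\sim24^+ .
\end{aligned}
\tag{2}
$$
The two rows contain all 16 MP moves, and $13^+\sim04^-$ joins them. ∎

## 4. Consequences

### Combed and closed 3-manifolds

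We use the following results of Benedetti and Petronio.

- Closed normal o-graphs, modulo the MP moves and one particular pure sliding move (their "0–2 move"), correspond bijectively to equivalence classes of combed closed oriented 3-manifolds [BP, Theorem 1.4.1].
- After adding the combinatorial Pontryagin (CP) move, they correspond bijectively to closed oriented 3-manifolds up to orientation-preserving diffeomorphism [BP, Theorem 1.4.2].
- Every pure sliding move is a composite of the particular one, MP moves and their inverses [BP, Lemma 4.5.1].

Combining these with Theorem 1 gives [MST, Corollaries 2.4 and 2.5].

**Corollary 3.** *Combed closed oriented 3-manifolds are presented by closed normal o-graphs modulo the primary MP move and the pure sliding moves. Adding the CP move gives a presentation of closed oriented 3-manifolds.*

### All twenty moves

**Corollary 4** ([GKS, Theorem 1]). *Fix any one of the 20 ordered 2–3 moves. Every ordered 2–3 move is a composite of one application of the fixed move or its inverse, together with ordered 0–2 moves and their inverses.*

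*Proof.* Allow all 0–2 moves in the definition of $\sim$. Lemma 2 then attaches the four remaining types to (2), through $01^\varepsilon\sim23^{-\varepsilon}$ and $34^\varepsilon\sim12^{-\varepsilon}$. ∎

The disjointness graph on the ten pairs is the Petersen graph. Deleting the adjacent vertices $01$ and $34$ leaves ten edges. Each has two directions and two signs, so Lemma 2 has exactly 40 instances among MP moves. This is the number of relations found in [MST].

### The length of the sequences

**Corollary 5.** *The composite in Theorem 1 can be chosen to contain at most five pure sliding moves or inverses.*

*Proof.* Each use of Lemma 2 costs one such move. Since $24$ and $13$ are disjoint, each row of (2) closes up to an octagon. Rotate the second octagon by four steps. The relations $13^\varepsilon\sim04^{-\varepsilon}$ and $14^\varepsilon\sim03^{-\varepsilon}$ then join corresponding vertices of the octagons at every second position. Any two vertices are therefore connected by at most four steps along the octagons and at most one step between them. ∎

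## 5. Framings

The same argument gives the weighted version [MST, Theorem 3.3], whose detailed proof is left to the reader there. No weights need to be computed.

A *framed integral normal o-graph* is a closed normal o-graph with integer weights on its edges. The weights form a 1-cochain on the spine $P$, and its coboundary is required to be the Euler cochain. In this section only, we take as given the geometric meaning of the weights and of the weighted moves, as set up in [BP, Chapter 7] and [MST, §§3.1–3.5]:

- **(F1)** The weights encode a homotopy class of nowhere-zero vector fields tangent to $P$. Two weightings encode the same class exactly when they differ by a coboundary, that is, by *H-moves*.
- **(F2)** After H-moves, the integral version of an MP move or pure sliding move can be applied wherever the underlying move can. Its weights record a field that is unchanged outside a ball supporting the move.

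**Proposition 6.** *On framed integral normal o-graphs, Theorem 1 holds for the integral moves, provided that H-moves and their inverses are also allowed.*

*Proof.* It suffices to prove the sliding case of Lemma 2 for integral moves, up to H-moves. The argument with (2) then applies unchanged.

Let $P''$ be the spine dual to $T''$. Start from a weighting of $T$. By (F2), the two routes $T\to T'\to T''$ and $T\to T''$ give two tangent fields on $P''$. They agree outside a ball $N$, a slightly shrunken copy of the bipyramid. The angle between them is a map
$$
\theta\colon P''\to\mathbb R/2\pi\mathbb Z
$$
that vanishes outside the interior of $N$.

The polyhedron $P''\cap N$ is a deformation retract of the bipyramid with its five boundary vertices removed, so it is simply connected. Hence $\theta$ has a real-valued lift there. The graph $P''\cap\partial N$ is dual to the triangulated boundary of the bipyramid, so it is connected. We may therefore choose the lift to vanish on this graph, and extend it by zero to all of $P''$.

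Thus $\theta$ is null-homotopic and the two fields are homotopic. By (F1), their weightings differ by H-moves. ∎

Reducing the weights modulo 2 gives [MST, Corollary 3.4], which is the statement used there to simplify the presentations of framed and spin 3-manifolds.
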